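\documentclass[a4paper,reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Annihilating Fleming-Viot particles select\\ the second Neumann eigenfunction.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
Put $N$ positive and $N$ negative random walkers on the lattice of mesh $\ve$ in a bounded Lipschitz domain of $\R^d$, $d\ge2$, with reflecting boundary. When two walkers of opposite signs meet, both are removed, and one walker of each sign, picked at random, is duplicated. Burdzy and Quastel showed that the hydrodynamic limit is a normalized heat flow, for which every nonconstant Neumann eigenfunction is an equilibrium. We prove that the invariant measure selects the lowest of them: the two stationary empirical measures approach the positive and negative parts of a second Neumann eigenfunction. As $\ve\to0$ and $N\to\infty$, this happens if and only if $N\gg\log(1/\ve)$ for $d=2$, and $N\gg\ve^{2-d}$ for $d\ge3$.

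\vskip 3mm
\noindent{\it AMS subject classifications}. Primary 60K35; Secondary 60J27, 35P15.

\noindent{\it Key words and phrases}. Fleming-Viot processes, annihilating random walks, Neumann eigenfunctions, selection principle.

\section{Introduction}

In 1996, Burdzy, Ho{\l}yst, Ingerman and March \cite{BHIM} proposed to read the eigenfunctions of the Laplacian off the stationary state of a particle system. Particles diffuse in a box, and each death is compensated by duplicating a survivor of the same species. With one species, killed at the walls, this is the \emph{Fleming-Viot} system, whose stationary profile tends to the first Dirichlet eigenfunction \cite{BHM}. With several species, which also kill each other on contact, the simulations of \cite{BHIM} show the species separating and the stationary profile reproducing a higher eigenfunction.

In 2006, Burdzy and Quastel \cite{BQ} studied a version with two species of equal size and reflecting walls. We define their system with a symmetric rule at the boundary sites. Let $D\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain, dilated to have volume one. Let $\Lambda$ be the set of $x\in\ve\Z^d$ whose cube $Q_x:=x+(-\ve/2,\ve/2)^d$ meets $D$, and let $n:=|\Lambda|$. A configuration is a function $\eta:\Lambda\to\Z$ with $\sum_x\eta^+(x)=\sum_x\eta^-(x)=N\ge2$. Site $x$ holds $|\eta(x)|$ particles, all with the sign of $\eta(x)$.

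Each particle jumps to each nearest neighbor in $\Lambda$ at rate $\ve^{-2}$. If it lands on particles of the opposite sign, it is \emph{annihilated} together with one of them. At the same instant, one of the $N-1$ remaining positive particles and one of the $N-1$ remaining negative particles are chosen uniformly and independently, and each is duplicated at its site. We write $\eta_t$ for the process and $J_t$ for the number of annihilations up to time $t$. The empirical measures are
\[
m^\pm(\eta):=\frac1N\sum_{x\in\Lambda}\eta^\pm(x)\,\delta_x .
\]

For smooth domains and about one particle per site, Burdzy and Quastel proved that on bounded time intervals $m^+-m^-$ follows the Neumann heat flow, normalized to have constant $L^1$ norm. Every nonconstant eigenfunction is a fixed point of this flow, so their theorem is compatible with infinitely many stationary profiles. The picture of \cite{BHIM} suggests that the invariant measure should choose the lowest one. To our knowledge this has remained unproved, and we prove it here.

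Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the Neumann eigenvalues of $-\Delta$ in $D$, and write $\lambda:=\lambda_1$. Let $\cV$ be the compact set of eigenfunctions $v$ with eigenvalue $\lambda$ and $\int_D|v|=2$. For $v\in\cV$, both $v^+$ and $v^-$ are probability densities. With $W$ the Wasserstein-1 distance, put
\[
\rho(\eta):=\min_{v\in\cV}\big[W(m^+(\eta),v^+)+W(m^-(\eta),v^-)\big],
\qquad
\ell_\ve:=\begin{cases}\log(1/\ve),&d=2,\\ \ve^{2-d},&d\ge3.\end{cases}
\]
All limits are taken along a sequence $\ve\to0$, with $N=N_\ve\to\infty$.

\begin{theorem}\label{thm-main}
For small $\ve$ the system has a unique invariant measure $\nu$. If $N/\ell_\ve\to\infty$, then
\begin{equation}\label{main}
\forall\delta>0,\qquad \limsup_{\ve\to0}\frac1N\log\nu(\rho>\delta)\;<\;0,
\end{equation}
and the stationary annihilation rate satisfies $\E_\nu J_1/N\to\lambda$.
\end{theorem}

When $\lambda$ is simple, $\cV=\{v,-v\}$. Since $\nu$ is invariant under $\eta\mapsto-\eta$, the pair $(m^+,m^-)$ then converges in law to $(v^+,v^-)$ or $(v^-,v^+)$, each with probability $1/2$. The theorem allows far fewer particles than sites, and its condition on $N$ is optimal.

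\begin{theorem}\label{thm-few}
If $N/\ell_\ve$ stays bounded, then $\rho$ does not tend to $0$ in $\nu$-probability.
\end{theorem}

Our method comes from Asselah, Ferrari, Groisman and Jonckheere \cite{AFGJ}, who proved a selection principle for Fleming-Viot particles driven by a Galton-Watson process. On average, duplication multiplies the empirical measure by a scalar. It therefore cancels from a \emph{quotient} of two moments, and they use the second moment divided by the first as a Lyapunov functional. Their denominator is the coefficient of the empirical measure along the slowest mode of the driving process.

We build a quotient on the same principle. Equip $\Lambda$ with the uniform probability, and let $u:=n\eta/N$ be the signed density, so that $\|u\|_1=2$. Let $r$ be the multiplicity of $\lambda$, and let $\Pi$ be the orthogonal projection on the first $r$ nonconstant eigenfunctions of the lattice Laplacian. Define
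\begin{equation}\label{psi}
\psi(\eta):=\frac{\|u\|_1}{\|\Pi u\|_1}\in(0,\infty],\qquad K:=\{\eta:\psi(\eta)\le4\}.
\end{equation}
We say that an event holds \emph{with overwhelming probability} (w.o.p.) if, for some $c>0$ and all small $\ve$, it fails with probability at most $e^{-cN}$, uniformly over the initial configurations considered. Both $c$ and the threshold on $\ve$ may depend on fixed parameters such as the time. The next three statements assume $N/\ell_\ve\to\infty$. The first says that $\psi$ contracts where it is not too large.

\begin{proposition}\label{prop-key}
There are $g,C_1>0$, depending only on $D$, such that for each fixed $T\ge1$, starting from $\eta$ with $\psi(\eta)\le e^{gT}/C_1$,
\[
\psi(\eta_T)\;\le\;1+2C_1e^{-gT}\psi(\eta)\qquad\text{w.o.p.}
\]
\end{proposition}

Because $u$ is signed, the denominator of $\psi$ can vanish, and in the limit it does so at every unwanted equilibrium. This difficulty has no counterpart in \cite{AFGJ}. The second step shows that the system returns from such states at a polynomial cost. Fix $T_0\ge1$ with $C_1e^{-gT_0}\le1/4$.

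\begin{proposition}\label{prop-return}
There is $C$ such that, for small $\ve$ and every configuration $\eta$,
\[
\Pb_\eta\big(\eta_{kT_0}\in K\text{ for some integer }k\le C\log(N/\ve)\big)\;\ge\;(\ve/N)^C .
\]
\end{proposition}

Leaving $K$ is thus much harder than coming back to it.

\begin{corollary}\label{cor-K}
There is $c>0$ such that $\nu(K^c)\le e^{-cN}$ for small $\ve$.
\end{corollary}

Since \cite{AFGJ}, selection principles have been obtained for other Fleming-Viot systems by Champagnat and Villemonais \cite{CV} and by Tough \cite{Tough}, and for branching Brownian motion with selection by Berestycki and Tough \cite{BT}. Cardaliaguet, Cirant, Jackson and Souganidis \cite{CCJS} give time-uniform estimates for one species with hard killing. All these works concern positive measures. For two species without duplication, the basic reference is Bramson and Lebowitz \cite{BL}. The scale $N\asymp\ell_\ve$ is the one at which annihilating diffusions have a finite reaction rate, as in Sznitman \cite{Sz}. Signed walkers with annihilation are also used in quantum Monte Carlo \cite{BTA}, where the correct sign structure is observed to emerge only above a critical population \cite{SBF}. Theorems \ref{thm-main} and \ref{thm-few} establish a threshold of this kind for the Laplacian.

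We leave three questions open. One is the limit law on $\cV$ when $\lambda$ is multiple. Another is the stationary profile when $N/\ell_\ve$ has a finite limit. The last concerns the absorbing walls of \cite{BHIM}, which our theorem does not cover: there the species duplicate at different rates, and the limit is no longer a normalized linear flow.

\section{Notation and Strategy}

For functions on $\Lambda$ we write $\sca fh:=n^{-1}\sum_xf(x)h(x)$, with the corresponding norms $\|\cdot\|_p$. Thus $\sca uf=m^+(f)-m^-(f)$. The density of $\eta_t$ is $u_t$. A \emph{free walk} has generator
\[
\Delta_\ve f(x):=\ve^{-2}\sum_{y\in\Lambda,\ y\sim x}\big(f(y)-f(x)\big),
\]
semigroup $P_t$ and symmetric kernel $p_t(x,y):=nP_t(x,y)$. The eigenvalues of $-\Delta_\ve$ are $0=\lambda_0^\ve<\lambda_1^\ve\le\cdots$, with orthonormal eigenfunctions $\phi_k^\ve$. We put
\[
\Phi_tu:=\frac{2P_tu}{\|P_tu\|_1},\qquad w_t:=\Big(1-\frac1N\Big)^{J_t}.
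\]
Apart from the rates $c$ in bounds of the form $e^{-cN}$, constants $c,C$ depend only on $D$. They may change from line to line.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We start with uniqueness. Pick a site $a$ holding a positive particle, and walk the other positive particles to $a$ one at a time. If one is annihilated on its way, let the positive duplication occur at $a$. Then gather the negative particles at a site $b$ in the same manner. Hence every configuration leads to some $N\delta_a-N\delta_b$. A whole stack can move to an empty neighboring site. The graph $\Lambda$ is connected and, for small $\ve$, has a site with three neighbors, where two stacks can exchange places. So all the configurations $N\delta_a-N\delta_b$ communicate, and the finite chain has a single closed class.

Fix $\delta>0$. There are $\beta>0$ and finitely many continuous functions $f_j$, bounded by $1$, such that
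\begin{equation}\label{test}
\max_j\Big|\sca u{f_j}-\int_Dvf_j\Big|\le3\beta\ \text{ for some }v\in\cV\quad\Longrightarrow\quad\rho(\eta)\le\delta .
\end{equation}
Otherwise compactness would give $v\in\cV$ and probability measures $\mu_1,\mu_2$ with $\mu_1-\mu_2=v$ but $(\mu_1,\mu_2)\ne(v^+,v^-)$. This is impossible: minimality of the Jordan decomposition gives $\mu_1\ge v^+$ and $\mu_2\ge v^-$, and all four masses equal one.

For $\eta\in K$, the function $\psi(\eta)\Pi u$ has $L^1$ norm $2$ and bounded coefficients. By Lemma \ref{lem-walk} it lies within $o(1)$ of an element of $\cV$, uniformly on $\Lambda$ and in $\eta\in K$. By \eqref{test} and stationarity, for any $T$ and small $\ve$,
\begin{equation}\label{three}
\begin{split}
\nu(\rho>\delta)\;\le\;&\ \nu(K^c)+\ind\Big\{\max_{\eta\in K}\|\Phi_Tu-\psi(\eta)\Pi u\|_1>\beta\Big\}\\
&+\max_{\eta\in K}\sum_j\Pb_\eta\big(|\sca{u_T-\Phi_Tu}{f_j}|>\beta\big).
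\end{split}
\end{equation}

\noindent\emph{First term.} It is exponentially small by Corollary \ref{cor-K}.

\noindent\emph{Second term.} Lemma \ref{lem-decay} gives $\|e^{\lambda T}P_Tu-\Pi u\|_1\le C_0e^{-gT}$, and on $K$ we have $1/2\le\|\Pi u\|_1\le C$. Hence $\|\Phi_Tu-\psi(\eta)\Pi u\|_1\le8C_0e^{-gT}$. We fix $T$ so large that the second term vanishes and that
\begin{equation}\label{size}
1/4\;\le\;e^{\lambda T}\|P_Tu\|_1\;\le\;C,\qquad\eta\in K .
\end{equation}

\noindent\emph{Third term.} By Lemma \ref{lem-conc} and Proposition \ref{prop-mass}, for any fixed $\beta'>0$,
\begin{equation}\label{close}
|w_T\sca{u_T}{f_j}-\sca{P_Tu}{f_j}|\le\beta',\qquad\big|2w_T-\|P_Tu\|_1\big|\le\beta'\qquad\text{w.o.p.}
\end{equation}
Take $\beta'$ small compared with $\beta e^{-\lambda T}$ and divide, using \eqref{size}. The third term is then exponentially small, which proves \eqref{main}.

Finally, Corollary \ref{cor-K}, \eqref{size} and \eqref{close} show that $|\log w_T+\lambda T|\le C$ outside an event of $\Pb_\nu$-probability $e^{-cN}$, with $C$ independent of $T$. The variable $J_T$ is dominated by a Poisson variable of mean $4dN\ve^{-2}T$. The exceptional event therefore contributes at most $CT\ve^{-2}e^{-cN/2}$ to $\E_\nu J_T/N$. This tends to $0$, since $\log(1/\ve)=o(N)$. As $\E_\nu J_T=T\,\E_\nu J_1$, we get $\limsup|\E_\nu J_1/N-\lambda|\le C/T$ for every large $T$.
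\end{proof}

Section \ref{sec-walk} collects the facts we need on the free walk. Section \ref{sec-weight} compares $w_tu_t$ with the heat flow, and Section \ref{sec-seg} identifies $w_t$ by showing that the two species segregate. Proposition \ref{prop-key} is proved in Section \ref{sec-quot}, and Proposition \ref{prop-return} and Corollary \ref{cor-K} in Section \ref{sec-return}. Section \ref{sec-few} proves Theorem \ref{thm-few}. Sections \ref{sec-walk} and \ref{sec-weight} make no assumption on $N/\ell_\ve$.

\section{Random walk estimates}\label{sec-walk}

Estimates of the following kind are known for closely related walks, see \cite{CF}. We include a proof for our lattice. Neumann eigenfunctions of a Lipschitz domain are continuous on $\bar D$ \cite{Nittka}, and we extend them to continuous functions on $\R^d$ with compact support.

\begin{lemma}\label{lem-walk}
\begin{enumerate}
\item[(a)] For small $\ve$ and all $t>0$, $\max_{x,y}p_t(x,y)\le C(1+t^{-d/2})$.
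\item[(b)] For each $k$, $\lambda_k^\ve\to\lambda_k$, and $\|\phi_k^\ve\|_\infty$ stays bounded.
\item[(c)] Every sequence $\ve\to0$ has a subsequence along which $\|\phi_k^\ve-\phi_k\|_\infty\to0$ for each $k$, where $(\phi_k)$ is an orthonormal basis of Neumann eigenfunctions of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two points of a Lipschitz domain are joined inside it by a curve of length comparable to their distance. Also, for small $s$, every point of $D$ is within $Cs$ of a ball of radius $s$ contained in $D$. Consequently, sites of $\Lambda$ at distance $O(\ve)$ are at bounded graph distance, and every site is at bounded graph distance from one whose cube lies in $D$. The cubes meeting $\partial D$ have total volume $o(1)$, so $n\ve^d\to1$.

Let $\cE(f):=-\sca f{\Delta_\ve f}$ and $\chi_x(a):=\prod_i(1-|a_i-x_i|/\ve)^+$. On $D$ we have $\sum_{x\in\Lambda}\chi_x\ge2^{-d}$, and we set $\tilde f:=\sum_xf(x)\chi_x/\sum_x\chi_x$. On $Q_x\cap D$,
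\[
|\tilde f-f(x)|+\ve|\nabla\tilde f|\;\le\;C\max_{|y-x|\le C\ve}|f(y)-f(x)| .
\]
With the geometric facts above, this gives
\begin{equation}\label{interp}
\begin{gathered}
\|\nabla\tilde f\|_{L^2(D)}^2\le C\cE(f),\qquad\|\tilde f\|_{L^1(D)}\le C\|f\|_1,\\
\|f\|_2^2\le C\|\tilde f\|_{L^2(D)}^2+C\ve^2\cE(f).
\end{gathered}
\end{equation}

(a) The Nash inequality of $D$ and \eqref{interp} yield $\|f\|_2^2\le Cs^2\cE(f)+Cs^{-d}\|f\|_1^2$ for $\ve\le s\le1$. For $s<\ve$ the same bound follows from $\|f\|_2^2\le n\|f\|_1^2$. Optimizing in $s$ gives $\|f\|_2^{2+4/d}\le C(\cE(f)+\|f\|_2^2)\|f\|_1^{4/d}$. By Nash's argument \cite{CKS}, this inequality implies $\max p_t\le Ce^tt^{-d/2}$. Since $\max p_t$ is nonincreasing in $t$, (a) follows.

(b) For $f\in C^\infty(\R^d)$ we have $\cE(f|_\Lambda)\to\int_D|\nabla f|^2$, and such functions are dense in $H^1(D)$. The min-max principle gives $\limsup\lambda_k^\ve\le\lambda_k$. Then $\phi_k^\ve=e^{\lambda_k^\ve}P_1\phi_k^\ve$ is bounded, by (a). By \eqref{interp} and Rellich's theorem, along a subsequence each $\tilde\phi_k^\ve$ converges in $L^2(D)$, and weakly in $H^1(D)$, to some $\phi_k$. The boundary cubes are negligible for bounded functions, so the $\phi_k$ are orthonormal.

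On a compact subset of $D$, $\tilde f$ is the multilinear interpolation of $f$, whose energy there is at most $n\ve^d\cE(f)$ by Jensen's inequality. Hence $\int_D|\nabla\phi_k|^2\le\liminf\lambda_k^\ve\le\lambda_k$. By induction on $k$, $\phi_k$ is an eigenfunction with eigenvalue $\lambda_k$, and $\lambda_k^\ve\to\lambda_k$. Along the subsequence we also have $\|\phi_k^\ve-\phi_k\|_2\to0$.

(c) We first bound the displacement of a free walk $X$. When $X$ is stationary, reversibility gives $2(X_t-X_0)=M_t-\hat M_t$, where $M$ and $\hat M$ are the martingale parts of $X$ and of its time reversal \cite{LZ}. By the Burkholder inequality, $\E|X_t-X_0|^{2d}\le Ct^d$ for $\ve^2\le t\le1$. From any starting point, (a) then gives $\E_x|X_{2t}-X_t|^{2d}\le Ct^{d/2}$. Summing over dyadic times down to order $\ve^2$, we obtain $\E_x|X_t-x|\le Ct^{1/4}$. Now write
\[
\|\phi_k^\ve-\phi_k\|_\infty\le\|\phi_k^\ve-P_t\phi_k^\ve\|_\infty+\|P_t(\phi_k^\ve-\phi_k)\|_\infty+\|P_t\phi_k-\phi_k\|_\infty .
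\]
The middle term tends to $0$ with $\ve$, by (a) and the $L^2$ convergence. The other two are small with $t$, by (b) and the displacement bound.
\end{proof}

\begin{lemma}\label{lem-decay}
Let $g:=(\lambda_{r+1}-\lambda)/2$. There is $C_0$ such that, for each fixed $T\ge1$, small $\ve$ and every configuration,
\[
\|e^{\lambda T}P_Tu-\Pi u\|_1+\|e^{\lambda T}\Pi P_Tu-\Pi u\|_1\;\le\;C_0e^{-gT}.
\]
\end{lemma}

\begin{proof}
Since $u$ has mean zero and $\|u\|_1=2$, Lemma \ref{lem-walk} gives
\[
\|P_T(u-\Pi u)\|_2\le e^{-\lambda_{r+1}^\ve(T-1)}\|P_1u\|_2\le Ce^{-(\lambda+g)T}.
\]
Moreover $e^{\lambda T}\Pi P_Tu-\Pi u=\sum_{k=1}^r(e^{(\lambda-\lambda_k^\ve)T}-1)\sca u{\phi_k^\ve}\phi_k^\ve$ tends to $0$, uniformly in the configuration.
\end{proof}

\section{The weighted empirical measure}\label{sec-weight}

The weight $w_t$ removes the average effect of duplication. For one species this device appears in Villemonais \cite{Vil}. Denote the positions of the $2N$ particles by $x_i$ and their signs by $s_i$, so that $N\sca uf=\sum_is_if(x_i)$. We split an annihilating transition into three stages: the \emph{move}, the \emph{removal} of a pair sitting at one site, and the \emph{duplication}, at which $w$ is updated.

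\begin{lemma}\label{lem-mart}
If $f_t(x)$ is continuously differentiable in $t$, then
\[
w_t\sca{u_t}{f_t}-\int_0^tw_s\sca{u_s}{(\partial_s+\Delta_\ve)f_s}\,ds
\]
is a martingale.
\end{lemma}

\begin{proof}
The moves and the time derivative produce the integral. A removal does not change $\sum_is_if_t(x_i)$. A duplication multiplies this sum by $N/(N-1)$ in conditional mean, and multiplies $w$ by $(N-1)/N$.
\end{proof}

The next bound does not depend on the time or on the number of annihilations.

\begin{lemma}\label{lem-conc}
For every configuration, $T\ge0$, $\delta>0$ and $\|f\|_\infty\le1$,
\[
\Pb_\eta\big(|\sca{w_Tu_T-P_Tu_0}f|>\delta\big)\;\le\;2e^{-N\delta^2/32}.
\]
\end{lemma}

\begin{proof}
Let $|\theta|\le1/2$, $f_t:=P_{T-t}f$ and
\[
F_t:=\prod_{i=1}^{2N}(1+a_i),\qquad a_i:=\theta w_ts_if_t(x_i).
\]
As $(\partial_t+\Delta_\ve)f_t=0$, the moves and the time derivative together give $F$ no drift. Consider an annihilation, and let $w$ be the weight just before it. The removal divides $F$ by some $1-a^2$ with $|a|\le|\theta|w$, so it multiplies $F$ by at most $e^{2\theta^2w^2}$. At the duplication each $a_i$ becomes $(1-1/N)a_i$ and one factor of each species is repeated. In conditional mean, the product over one species is multiplied by
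\[
\prod_i\Big(1-\frac{a_i}{N(1+a_i)}\Big)\cdot\Big(1+\frac1N\sum_ia_i\Big)\;\le\;\exp\Big(\frac1N\sum_i\frac{a_i^2}{1+a_i}\Big)\;\le\;e^{2\theta^2w^2},
\]
where $i$ runs over its $N-1$ remaining particles. The two species choose independently. Therefore
\[
F_t\,\exp\Big(-6\theta^2\sum_{0\le k<J_t}(1-1/N)^{2k}\Big)
\]
is a supermartingale. The sum is at most $N$, so $\E F_T\le e^{6N\theta^2}F_0$. Using $a-a^2\le\log(1+a)\le a$ for $|a|\le1/2$, we get
\[
\E\exp\big(\theta N\sca{w_Tu_T-P_Tu_0}f\big)\;\le\;e^{8N\theta^2}.
\]
For $\delta\le4$ take $\theta=\pm\delta/16$. For $\delta>4$ the event is empty.
\end{proof}

\begin{corollary}\label{cor-norm}
For fixed $t\ge0$ and $s,\delta>0$, w.o.p.
\[
\|\Pi(w_tu_t-P_tu_0)\|_1\le\delta\qquad\text{and}\qquad\|P_s(w_tu_t-P_tu_0)\|_1\le\delta .
\]
\end{corollary}

\begin{proof}
Let $h:=w_tu_t-P_tu_0$. By Lemmas \ref{lem-conc} and \ref{lem-walk}(b), any fixed number of coefficients $\sca h{\phi_k^\ve}$ are w.o.p.\ as small as we wish. This gives the first bound. For the second, $\|h\|_1\le4$ implies
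\[
\|P_sh\|_2^2\;\le\;\sum_{k<k_0}\sca h{\phi_k^\ve}^2+16\,e^{-\lambda_{k_0}^\ve s}\max p_s ,
\]
and we choose $k_0$ large.
\end{proof}

\section{Segregation of the two species}\label{sec-seg}

We measure the overlap of the two species at scale $\sqrt s$ by
\[
\omega_s(\eta):=\|P_su^+\wedge P_su^-\|_1=1-\tfrac12\|P_su\|_1 ,
\]
which is nondecreasing in $s$. A macroscopic overlap forces order $N$ annihilations within time $2s$, however small $s$ is.

\begin{lemma}\label{lem-seg}
There is $c_1>0$ such that, for $\ell_\ve/N\le s\le1$ and every configuration $\eta$, with $\omega:=\omega_s(\eta)$,
\[
\Pb_\eta\big(J_{2s}<c_1\omega^2N\big)\;\le\;\exp(-4c_1^2\omega^4N).
\]
\end{lemma}

\begin{proof}
Attach independent free walks $X_i$ to the initial positive particles and $Y_j$ to the initial negative ones. Each particle follows its walk until it is annihilated. Form a bipartite graph by joining $i$ and $j$ when $X_i(t)=Y_j(t)$ for some $t\le2s$. Living particles of opposite signs never share a site, so every edge has an endpoint annihilated by time $2s$. Hence $2J_{2s}\ge\Gamma$, where $\Gamma$ is the smallest size of a set of vertices meeting all the edges.

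To bound $\E\Gamma$ from below, put $a_t:=P_tu^+$, $b_t:=P_tu^-$, $q_t:=1/(1+a_t+b_t)$ and
\[
I_{ij}:=\frac nN\int_s^{2s}q_t(X_i(t))\,\ind\{X_i(t)=Y_j(t)\}\,dt,\qquad I:=\sum_{i,j}I_{ij}.
\]
We have $ab/(1+a+b)\ge h^2/(1+2h)$ with $h=a\wedge b$, and this function of $h$ is convex. By Jensen's inequality,
\begin{equation}\label{first}
\E I=N\int_s^{2s}\sca{a_tb_t}{q_t}\,dt\;\ge\;Ns\,\omega^2/3 .
\end{equation}
Two free walks started at $z$ coincide at time $t$ with probability $p_{2t}(z,z)/n$. The Markov property, $q_t\le1$, and the bound $p_{2t}\le\min(n,Ct^{-d/2})$ for $t\le1$ give
\[
\E I_{ij}^2\;\le\;\frac2N\,\E I_{ij}\,\max_z\int_0^1p_{2t}(z,z)\,dt\;\le\;\frac{C\ell_\ve}N\,\E I_{ij}\;\le\;Cs\,\E I_{ij}.
\]
For a vertex $k$, let $U_k$ be the sum of the $I_{ij}$ involving $k$. Given $X_i$, the variables $(I_{ij})_j$ are independent, and
\[
\E(U_i\mid X_i)=\int_s^{2s}(q_tb_t)(X_i(t))\,dt\le s .
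\]
Thus $\E U_i^2\le Cs\,\E U_i$. The same holds for negative vertices, so $\sum_k\E U_k^2\le Cs\,\E I$.

If a set $S$ of vertices meets all the edges, then $I\le\sum_{k\in S}U_k$. By Cauchy-Schwarz,
\[
(\E I)^2\;\le\;\E\Gamma\sum_k\E U_k^2\;\le\;Cs\,\E\Gamma\;\E I .
\]
With \eqref{first}, this gives $\E\Gamma\ge4c_1\omega^2N$ for some $c_1>0$. Changing one of the $2N$ independent walks changes $\Gamma$ by at most one. The bounded differences inequality \cite{McD} then gives $\Pb(\Gamma\le\E\Gamma-y)\le e^{-y^2/N}$. Take $y=2c_1\omega^2N$.
\end{proof}

The next result and Lemma \ref{lem-conc} replace the hydrodynamic limit of \cite{BQ}. They hold uniformly in the initial configuration.

\begin{proposition}\label{prop-mass}
Assume $N/\ell_\ve\to\infty$. For fixed $T\ge1$ and $\delta>0$,
\[
\big|2w_T-\|P_Tu_0\|_1\big|\le\delta\qquad\text{w.o.p.}
\]
\end{proposition}

\begin{proof}
For $t\ge1/2$ we have $\|\Delta_\ve P_tu_0\|_2\le C\|P_{1/4}u_0\|_2\le C$. So $t\mapsto\|P_tu_0\|_1$ is $C$-Lipschitz on $[1/2,\infty)$. Let $\beta\in(0,1/2)$, choose an integer $k$ with $e^{-c_1\beta^2k}\le\beta$, and put
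\[
s:=\frac\beta{2k},\qquad t_j:=T-\beta+2js,\quad0\le j\le k .
\]
By Corollary \ref{cor-norm} and the Lipschitz bound, w.o.p.
\begin{equation}\label{grid}
\big|2w_{t_j}\big(1-\omega_s(\eta_{t_j})\big)-\|P_Tu_0\|_1\big|\le C\beta,\qquad0\le j\le k .
\end{equation}
Since $s$ is fixed, Lemma \ref{lem-seg} applies for small $\ve$. Hence, w.o.p., each $j<k$ with $\omega_s(\eta_{t_j})\ge\beta$ satisfies $J_{t_{j+1}}-J_{t_j}\ge c_1\beta^2N$. We work on these events.

The case $j=k$ of \eqref{grid} gives $2w_T\ge\|P_Tu_0\|_1-C\beta$. For the upper bound, if $\omega_s(\eta_{t_j})<\beta$ for some $j<k$, then $2w_T\le2w_{t_j}\le\|P_Tu_0\|_1+C\beta$. Otherwise $J_T\ge c_1\beta^2kN$, and $w_T\le e^{-J_T/N}\le\beta$. It remains to take $\beta$ small.
\end{proof}

\section{The quotient as a Lyapunov functional}\label{sec-quot}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Let $C_1:=C_0+1$. Apply Proposition \ref{prop-mass} and Corollary \ref{cor-norm} with $\delta=e^{-(\lambda+g)T}$, and use Lemma \ref{lem-decay}. From any configuration, w.o.p.
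\begin{align}
e^{\lambda T}w_T\,\|u_T\|_1&\;\le\;\|\Pi u_0\|_1+C_1e^{-gT},\label{num}\\
e^{\lambda T}w_T\,\|\Pi u_T\|_1&\;\ge\;\|\Pi u_0\|_1-C_1e^{-gT}.\label{den}
\end{align}
The factor $e^{\lambda T}w_T$ cancels when we divide \eqref{num} by \eqref{den}. With $y:=C_1e^{-gT}\psi(\eta)/2\le1/2$, we obtain $\psi(\eta_T)\le(1+y)/(1-y)\le1+4y$.
\end{proof}

\section{Return from the unwanted equilibria}\label{sec-return}

In this section $\zeta:=\ve/N$ and $\phi:=\phi_1^\ve$. We first show that the noise creates a polynomially small component along $\phi$, and then that this component grows.

\begin{lemma}\label{lem-jump}
Fix $c>0$. Suppose that $|\Delta_\ve f(x)|\ge c$ at a site $x$ occupied in $\eta$. Then, for small $\ve$,
\[
\Pb_\eta\big(|\sca{u_t}f|\ge\zeta^3\text{ for some }t\le1\big)\;\ge\;\zeta^4 .
\]
\end{lemma}

\begin{proof}
Some neighbor $y$ of $x$ has $|f(y)-f(x)|\ge c\ve^2/(2d)$. Moving a particle from $x$ to $y$ changes $\sca uf$ by at least $c\ve^2/(2dN)\ge2\zeta^3$. So $|\sca uf|\ge\zeta^3$ either before or after this move. With probability at least $1/(8dN)$, it is the first move of the process and occurs before time $1$. If it causes an annihilation, the duplication multiplies $\sca uf$ by $N/(N-1)$ in mean. Some outcome, of probability at least $N^{-2}$, therefore does not decrease $|\sca uf|$.
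\end{proof}

\begin{lemma}\label{lem-seed}
There are $C$ and a deterministic multiple $t_1$ of $T_0$, with $t_1\le C\log(1/\zeta)$, such that for small $\ve$ and every $\eta$,
\[
\Pb_\eta\big(|\sca{u_{t_1}}\phi|\ge\zeta^C\big)\;\ge\;\zeta^C .
\]
\end{lemma}

\begin{proof}
Let $A:=\{x:|\phi(x)|\ge1/2\}$. Since $\|\phi\|_2=1$ and $\|\phi\|_\infty\le C$, we have $|A|\ge cn$. Let $h(x):=\E_xe^{-\tau_A}$, where $\tau_A$ is the hitting time of $A$ by a free walk. Lemma \ref{lem-walk} gives $p_t\ge1/2$ for a large fixed $t$, so $c\le h\le1$. Also $\Delta_\ve h=h$ outside $A$.

Let $\tau$ be the first time at which the system has a particle in $A$. By Lemma \ref{lem-mart}, the process $e^{-t}w_t\sca{u_t}h$ stopped at $\tau$ is a bounded martingale. Hence $|\sca{u_0}h|\le2\E e^{-\tau}$, and
\begin{equation}\label{hit}
|\sca{u_0}h|\ge\zeta^3\quad\Longrightarrow\quad\Pb_\eta\big(\tau\le\log(4\zeta^{-3})\big)\ge\zeta^3/4 .
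\end{equation}
If $\eta$ has no particle in $A$, we apply Lemma \ref{lem-jump} to $h$, and then \eqref{hit}. Once a particle is in $A$, we apply Lemma \ref{lem-jump} to $\phi$, using $|\Delta_\ve\phi|\ge\lambda_1^\ve/2$ on $A$. Let $t_1$ be the first multiple of $T_0$ exceeding $2+\log(4\zeta^{-3})$. By the strong Markov property, from any configuration $|\sca{u_t}\phi|$ reaches $\zeta^3$ before $t_1$ with probability at least $\zeta^{11}/4$.

Restart the martingale $e^{\lambda_1^\ve t}w_t\sca{u_t}\phi$ at that moment. Since $w\le1$,
\[
\E_\eta|\sca{u_{t_1}}\phi|\;\ge\;\tfrac14\zeta^{14}e^{-\lambda_1^\ve t_1}\;\ge\;\zeta^C .
\]
As $|\sca{u_{t_1}}\phi|\le2\|\phi\|_\infty$ is bounded, the lemma follows with a larger $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-return}]
Put $G_k:=e^{\lambda_1^\ve kT_0}w_{kT_0}$, and let $\sigma$ be the first $k\ge0$ with $\eta_{kT_0}\in K$. If $\eta\notin K$, then $\|\Pi u_0\|_1<1/2$, and \eqref{num} gives $e^{\lambda T_0}w_{T_0}\le3/8$ w.o.p. Thus $\E_\eta G_1\le1/2$ for small $\ve$ and all $\eta\notin K$. By the Markov property,
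\[
\E_\eta\big(G_k;\ \sigma\ge k\big)\le2^{-k}.
\]
On the other hand, $G_k\sca{u_{kT_0}}\phi$ is a martingale. Stopping it at $\sigma\wedge k$ gives
\[
|\sca{u_0}\phi|\;\le\;2\|\phi\|_\infty\Big(e^{\lambda_1^\ve kT_0}\,\Pb_\eta(\sigma<k)+2^{-k}\Big).
\]
Suppose that $|\sca{u_0}\phi|\ge\zeta^C$, and take the least $k$ with $2\|\phi\|_\infty2^{-k}\le\zeta^C/2$. Then $k\le C'\log(1/\zeta)$ and $\Pb_\eta(\sigma<k)\ge\zeta^{C'}$ for some $C'$. Lemma \ref{lem-seed} and the Markov property at $t_1$ remove the assumption on $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-K}]
By Proposition \ref{prop-key} and the choice of $T_0$, starting from $K$ we have $\psi(\eta_{T_0})\le3$ w.o.p. In equilibrium the flows into and out of $K$ are equal, so
\[
\Pb_\nu(\eta_0\notin K,\ \eta_{T_0}\in K)=\Pb_\nu(\eta_0\in K,\ \eta_{T_0}\notin K)\le e^{-cN}.
\]
A path that starts outside $K$ and later visits $K$ must enter it at some step. Proposition \ref{prop-return} and a union bound give
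\[
\zeta^C\,\nu(K^c)\;\le\;C\log(1/\zeta)\,e^{-cN}.
\]
This suffices, because $\log(1/\zeta)\le\log N+\ell_\ve=o(N)$.
\end{proof}

\section{Too few particles}\label{sec-few}

\begin{proof}[Proof of Theorem \ref{thm-few}]
Suppose that $N\le\gamma\ell_\ve$ and that $\rho\to0$ in $\nu$-probability. We run the stationary process, along a subsequence given by Lemma \ref{lem-walk}(c). We show that two segregated populations of this size annihilate too slowly to sustain an eigenfunction.

By the uniform convergence of eigenfunctions, $\|\Pi u_t\|_1\to2$ in probability for each $t$. Corollary \ref{cor-norm} gives $\|w_t\Pi u_t-e^{-\lambda t}\Pi u_0\|_1\to0$ in probability. Hence
\begin{equation}\label{wlim}
w_t\to e^{-\lambda t}\quad\text{in probability}.
\end{equation}
Next, expand $\sca{u^+}{P_su^-}$ in eigenfunctions. The terms with $k\ge k_0$ contribute at most $e^{-\lambda_{k_0}^\ve s/2}\max p_{s/2}$, and the whole sum is at most $\max p_s$. Therefore, for $s>0$,
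\begin{equation}\label{blim}
\limsup_{\ve\to0}\E_\nu\sca{u^+}{P_su^-}\;\le\;B(s):=\max_{v\in\cV}\int_Dv^+\,e^{s\Delta}v^- ,
\end{equation}
where $e^{s\Delta}$ is the Neumann semigroup of $D$. The function $B$ is bounded. It tends to $0$ as $s\to0$, because $\cV$ is compact in $L^2(D)$ and $v^+v^-=0$.

Fix $a\in(0,1)$. Let $H_t(x,y)$ be the probability that two independent free walks, started at time $t$ from $x$ and $y$, first meet during $[a,2a]$. This function is space-time harmonic for the pair of walks off the diagonal, and $H_t(z,z)=\ind_{[a,2a]}(t)$. Put
\[
R_t:=w_t^2\sum_{x,y}\eta_t^+(x)\,\eta_t^-(y)\,H_t(x,y).
\]
The moves and the time derivative together give $R$ no drift. A removal at time $t$ lowers $R$ by at least $w_{t-}^2\ind_{[a,2a]}(t)$. A duplication preserves $R$ in conditional mean, since the two species choose independently. So the sum of $w_{t-}^2$ over the annihilation times in $[a,2a]$ has expectation at most $\E_\nu R_0$. Each annihilation lowers $w^2$ by at most $2w_{t-}^2/N$, whence
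\begin{equation}\label{pairs}
\E_\nu\big(w_a^2-w_{2a}^2\big)\;\le\;\frac2N\,\E_\nu R_0 .
\end{equation}

The strong Markov property at the first meeting time gives
\begin{equation}\label{meet}
\int_a^\infty e^{-t/a}p_{2t}(x,y)\,dt\;\ge\;e^{-2}H_0(x,y)\,\min_z\int_0^\infty e^{-t/a}p_{2t}(z,z)\,dt .
\end{equation}
The last integral is a diagonal entry of a resolvent. It equals
\[
n\,\sup_f\frac{f(z)^2}{a^{-1}\sum_xf(x)^2+2\ve^{-2}\sum_{\{x,y\}}(f(x)-f(y))^2},
\]
where the sums run over the sites and the edges of $\Lambda$. Restricting a function from $\ve\Z^d$ to $\Lambda$ decreases the denominator, so the supremum is at least its value for the whole lattice. For $\ve\le a$, the integral is thus at least
\[
c\,n\ve^2\int_0^{a/\ve^2}(1+t)^{-d/2}\,dt\;\ge\;c\,\ell_\ve ,
\]
with $c$ independent of $a$. Inserting this in \eqref{meet} and \eqref{pairs}, we find
\[
\E_\nu\big(w_a^2-w_{2a}^2\big)\;\le\;\frac{CN}{\ell_\ve}\int_a^\infty e^{-t/a}\,\E_\nu\sca{u^+}{P_{2t}u^-}\,dt .
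\]
Let $\ve\to0$, using \eqref{wlim}, \eqref{blim} and the domination by $\max p_{2a}$. We get
\[
e^{-2\lambda a}-e^{-4\lambda a}\;\le\;C\gamma\,a\int_1^\infty e^{-s}B(2as)\,ds .
\]
As $a\to0$, the left side is asymptotic to $2\lambda a$ and the right side is $o(a)$. This is a contradiction.
\end{proof}

\end{document}
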